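\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\SF}{{\mathcal{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{A plastikstufe from a handle on the normal disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 57R17 Secondary: 53D10.}
\keywords{contact structures, plastikstufe, fiber sum}

\begin{abstract}
Let $N$ be a codimension $2$ contact submanifold of $M'$ that has trivial normal bundle and contains a plastikstufe. Presas proved that the fiber sum $M'\bigcup_N (N\times T^2)$ has a contact structure containing a plastikstufe. We prove this by writing down one $1$-form on a disk with a handle. The only result quoted from contact topology is the neighborhood theorem for contact submanifolds. In particular the proof needs no open book and no contact structure on $N\times T^2$.
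\end{abstract}

\maketitle

\section{Introduction} \label{sect:introduction}
By work of Gromov and Eliashberg, a contact $3$-manifold that contains an overtwisted disk has no symplectic filling. Niederkr\"uger \cite{Ni06} extended this obstruction to higher dimensions, for semi-positive fillings, by replacing the disk with the following object.

\begin{definition} \label{def:plastik}
Let $(C^{2n-1},\alpha)$ be a contact manifold and $S$ a closed manifold of dimension $n-2$. An embedding $\iota:D^2\times S\to C$ is a plastikstufe with core $S$ if the kernel of $\iota^*\alpha$ is a singular Legendrian foliation $\SF$ such that:
\begin{enumerate}
\item The singular set, where $\iota^*\alpha$ vanishes, is $\{0\}\times S$. On small $2$-disks transverse to this set, $\SF$ induces an elliptic singularity.
\item The boundary $\partial D^2\times S$ is a leaf.
\item Every other leaf is a strip $(0,1)\times S$ running from the singular set to the boundary.
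\end{enumerate}
As in \cite{Pr07}, we call $C$ overtwisted if it contains a plastikstufe.
\end{definition}

The first closed examples of dimension greater than $3$ came from the theorem below, which is the main result of \cite{Pr07}. Its second sentence follows the more precise formulation given in \cite{NK07}. Contact structures are cooriented. As in \cite{Pr07}, $N$ is a closed manifold, although compactness can be dropped (see Section \ref{sect:remarks}).

\begin{theorem}[Presas] \label{thm:main}
Let $N$ be an overtwisted contact submanifold of codimension $2$ in $(M',\alpha)$, with trivial normal bundle. Then $M'\bigcup_N(N\times T^2)$, formed with any framing of $N$, carries an overtwisted contact structure. This structure can be chosen to equal $\ker\alpha$ outside any given neighborhood of $N$, and a plastikstufe with core $S$ in $N$ gives one with core $S\times S^1$ in the sum.
\end{theorem}

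It has the following consequences, also due to Presas.

\begin{corollary} \label{coro:main}
If $\Sigma_1,\ldots,\Sigma_k$ are closed orientable surfaces of genus at least $2$, then $S^3\times\Sigma_1\times\cdots\times\Sigma_k$ has an overtwisted contact structure. So does its connected sum with any contact manifold of the same dimension.
\end{corollary}

\begin{corollary} \label{coro:sphere}
There is an overtwisted contact structure on $S^5\bigcup_{S^3}(S^3\times T^2)$.
\end{corollary}

The proof of Theorem \ref{thm:main} in \cite{Pr07} puts Bourgeois' contact structure \cite{Bo02} on $N\times T^2$ and glues it to $M'$ by Geiges' contact fiber sum \cite{Ge97}. It then transports a plastikstufe around a loop, estimates the monodromy, and cancels it by a Hamiltonian perturbation. Presas later found a shortcut, recorded in \cite[Theorem I.5.1]{Ni14}: any contact fiber sum along an overtwisted submanifold has a plastikstufe in its neck. Huang \cite{Hu16} treats the same construction for two disjoint submanifolds of a single manifold. The shortcut removes the monodromy and gives the simplest earlier proof that we know of. To reach Theorem \ref{thm:main}, however, that proof still needs the second summand $N\times T^2$ to be contact. It therefore still rests on Bourgeois' theorem, and through it on Giroux's deep theorem that $N$ has a supporting open book \cite{Gi02}. One can also appeal to the $h$-principle of \cite{BEM15}, which is a far harder result than Theorem \ref{thm:main}.

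Our observation is that no second summand is needed. Summing with $N\times T^2$ just adds a handle to the normal disk of $N$. The same manifold is thus the fiber sum of $M'$ \emph{with itself} along two parallel copies of $N$, and this sum can be written in coordinates inside one tube around $N$. The neck of the sum and the plastikstufe in it are not new: they are those of \cite{Ge97} and \cite[Theorem I.5.1]{Ni14}, and the product model for a plastikstufe is already in \cite[Example 2]{Ni06}. Our contribution is the use of two parallel copies, which we have not found in the literature, and which takes Bourgeois' and Giroux's theorems out of the proof. We verify the neck directly, so the results just mentioned are not used in proving Theorem \ref{thm:main}.

Section \ref{sect:review} recalls the smooth fiber sum and the standard tube around $N$. Section \ref{sect:handle} constructs the $1$-form on the disk with a handle. The theorem and its corollaries are proved in Section \ref{sect:proof}, and Section \ref{sect:remarks} contains some comments on the construction.

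\section{Review of two standard constructions.} \label{sect:review}
Throughout, $\dim N=2n-1$, $D\subset\R^2$ is the closed disk of radius $2$ centered at the origin, and $\lambda_0=x\,dy-y\,dx$.

\subsection{The smooth fiber sum.}
A framing of $N$ determines a tube $N\times D\subset M'$. Let $\Sigma$ be a torus with an open disk removed, and identify $\partial\Sigma$ with $\partial D$. By definition
\begin{equation} \label{eq:sum}
M'\,{\textstyle\bigcup_N}\,(N\times T^2)=\big(M'-N\times\operatorname{int}D\big)\cup_{N\times\partial D}\big(N\times\Sigma\big).
\end{equation}
Every diffeomorphism of $\partial\Sigma$, including a reflection, extends over $\Sigma$. So the result does not depend on the identification of the circles, and it does not change when the framing is reflected. We may therefore take the framing to be positive for the orientation that $d\alpha$ gives to the normal bundle.

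\subsection{The tube around a contact submanifold.}
\begin{theorem}[Theorem 2.5.15 in \cite{Ge08}] \label{thm:nbhd}
Suppose that a contactomorphism between closed contact submanifolds of two contact manifolds is covered by an isomorphism $\Phi$ of their conformal symplectic normal bundles. Then it extends to a contactomorphism of neighborhoods, whose induced map of normal bundles is homotopic to $\Phi$.
\end{theorem}

In rank $2$ a conformal symplectic structure is just an orientation. So Theorem \ref{thm:nbhd}, applied to our framing, identifies a neighborhood of $N$ in $M'$ with a neighborhood of $N\times\{0\}$ in $(N\times\R^2,\ker(\alpha_{|TN}+\lambda_0))$. Rescale $\R^2$ by a small $\delta>0$ and put $\beta=\delta^{-2}\alpha_{|TN}$. After multiplying $\alpha$ by a positive function, we obtain an arbitrarily thin tube, with the given framing up to homotopy, on which
\begin{equation} \label{eq:tube}
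\alpha=\beta+\lambda_0 \qquad\text{on } N\times D.
\end{equation}

\section{A handle on the normal disk.} \label{sect:handle}

\begin{lemma} \label{lem:handle}
There are a $1$-form $\lambda$ on $\Sigma$ and an embedded circle $\gamma$ in the interior of $\Sigma$ such that:
\begin{enumerate}
\item $d\lambda$ is an area form.
\item $\lambda=\lambda_0$ on a collar of $\partial\Sigma$, identified with a collar of $\partial D$.
\item $\lambda$ vanishes along $\gamma$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} \newline
Let $U_\pm\subset D$ be the open disks of radius $1/2$ centered at $p_\pm=(\pm1,0)$, with polar coordinates $(r_\pm,\theta_\pm)$. Choose a smooth function $h$ on $D$ that equals $\pm y$ on $U_\pm$ and vanishes near $\partial D$. The form $\mu=\lambda_0-dh$ equals $\lambda_0$ near $\partial D$ and has $d\mu=2\,dx\wedge dy$. Moreover
$$
\mu=(x\mp1)\,dy-y\,dx=r_\pm^2\,d\theta_\pm \qquad\text{on } U_\pm .
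$$
Take the cylinder $A=(-1/4,1/4)\times\R/2\pi\Z$ with coordinates $(s,\varphi)$. Glue it to $D-\{p_+,p_-\}$ by identifying $U_\pm-\{p_\pm\}$ with the half $\{\pm s>0\}$ of $A$ through
$$
s=\pm r_\pm^2,\qquad \varphi=\pm\theta_\pm .
$$
Under both identifications $s\,d\varphi=r_\pm^2\,d\theta_\pm$. Hence $\mu$ and $s\,d\varphi$ fit together to a smooth $1$-form $\lambda$ on the glued surface. It satisfies (i), because $d\lambda$ is $2\,dx\wedge dy$ on one piece and $ds\wedge d\varphi$ on the other. It satisfies (ii) because $\mu$ does, and it satisfies (iii) with $\gamma=\{s=0\}$.

The glued surface is $D$ with the two disks $U_\pm$ replaced by a cylinder. It is compact and connected, it is oriented by $d\lambda$, and it has one boundary circle and Euler characteristic $-1$. So it is $\Sigma$. \hfill $\Box$

\section{Proof of the main results.} \label{sect:proof}

\subsection{Proof of Theorem \ref{thm:main}.}
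Form the sum (\ref{eq:sum}) using a tube as in (\ref{eq:tube}), contained in the given neighborhood of $N$. With $\lambda$ from Lemma \ref{lem:handle}, define
$$
\hat\alpha=\alpha \ \text{ on } M'-N\times\operatorname{int}D,
\qquad\quad
\hat\alpha=\beta+\lambda \ \text{ on } N\times\Sigma .
$$
This form is smooth by part (ii) of the lemma. It is contact by part (i), since on $N\times\Sigma$
$$
\hat\alpha\wedge(d\hat\alpha)^n=n\,\beta\wedge(d\beta)^{n-1}\wedge d\lambda\neq0 .
$$

Let $\iota:D^2\times S\to N$ be a plastikstufe, with foliation $\SF=\ker\iota^*\beta$, and consider the embedding
$$
\hat\iota=\iota\times\mathrm{id}:D^2\times S\times\gamma\longrightarrow N\times\Sigma .
$$
By part (iii) of the lemma, $\hat\iota^*\hat\alpha=\pi^*(\iota^*\beta)$, where $\pi$ is the projection to $D^2\times S$. So $\ker\hat\iota^*\hat\alpha$ is the product of $\SF$ with the circle $\gamma$. Its leaves are tangent to $\ker\hat\alpha$ and have dimension $n$, so they are Legendrian. Its singular set is $\{0\}\times S\times\gamma$. This set is elliptic, because $\pi$ maps a small transverse disk diffeomorphically onto a small disk transverse to $\{0\}\times S$, preserving the induced form. The boundary $\partial D^2\times S\times\gamma$ is a leaf, and the other leaves are strips $(0,1)\times S\times\gamma$ running from the singular set to the boundary. Thus $\hat\iota$ is a plastikstufe with core $S\times S^1$. \hfill $\Box$

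\subsection{Proof of Corollaries \ref{coro:main} and \ref{coro:sphere}.}
These are deduced as in \cite{Pr07}. Each needs an ambient contact manifold $M'$ to start from, which we take from the literature.

For Corollary \ref{coro:main}, let $N$ be closed and overtwisted. By \cite{Bo02}, $M'=N\times T^2$ has a contact structure that induces the given one on every fiber $N\times\{q\}$. Apply Theorem \ref{thm:main} along $g-1\geq1$ distinct fibers, with the product framing and disjoint tubes. The result is an overtwisted structure on the product of $N$ with the surface of genus $g$. Starting with an overtwisted $S^3$ and repeating this step $k$ times gives the first claim. For the second, perform the contact connected sum \cite{We91} in a Darboux ball that misses the plastikstufe.

For Corollary \ref{coro:sphere}, use the explicit contact form on $S^5$ given in \cite[Section 1]{NK07}. It restricts to an overtwisted contact form on the standard $S^3\subset S^5$, whose normal bundle is trivial. So Theorem \ref{thm:main} applies. \hfill $\Box$

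\section{Final remarks.} \label{sect:remarks}
Stokes' theorem explains the role of the handle. An embedded circle in $D$ encloses positive area, so no primitive of an area form can vanish along it. This is why the construction inside the original tube in \cite{Pr07} uses a figure eight and yields only an immersed plastikstufe. The circle $\gamma\subset\Sigma$ does not separate, so the obstruction disappears.

Compactness of $N$ was used only to obtain (\ref{eq:tube}), and a properly embedded $N$ without boundary works as well. Theorem \ref{thm:nbhd} is proved by integrating a Moser vector field that vanishes along $N$, so the flow exists up to time $1$ on some neighborhood of $N$ whether or not $N$ is compact. One then takes $\delta$ to be a small positive function on $N$. The map $(p,z)\mapsto(p,\delta(p)z)$ still pulls $\lambda_0$ back to $\delta^2\lambda_0$, because the terms in $d\delta$ cancel. Hence (\ref{eq:tube}) holds, and the rest of the proof is unchanged.

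Theorem \ref{thm:main} is an existence statement, and we do not claim that $\ker\hat\alpha$ is isotopic to the particular structure built in \cite{Pr07}. By \cite[Theorem 1.2]{Hu16}, a contact manifold with a plastikstufe is overtwisted in the sense of \cite{BEM15}, so $\ker\hat\alpha$ is overtwisted in that sense too.

\end{document}
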